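# Managing Schmidt modes of squeezed light with super-exponential accuracy using a cascade of sum-frequency converters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sum-frequency gate for squeezed light is analyzed to all orders in the coupling, with time ordering included. A single crystal is shown to be unable to swap two Schmidt modes while leaving the others intact. The error of $N$ long crystals with a common pump shape and the same direction of walk-off cannot fall faster than $1/N$. Alternating the walk-off and choosing the phases between passes removes this limit. The complete gate, including the swap, is then obtained with error $\exp[-(\eta_0/8+o(1))N^2\ln N]$, where $\eta_0$ is the single-pass efficiency. A chosen mode is fully converted with crosstalk $\exp[-(\eta_0+o(1))N^2\ln N]$. Both exponents are proved optimal for such cascades. A four-pass converter with closed-form phases, unit efficiency and crosstalk below $3.5\cdot10^{-7}$ is given. The squeezing and twin-beam correlations at the output are bounded.

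## 1 Introduction

Squeezed vacuum from parametric down-conversion occupies many broadband Schmidt modes, and each of them can carry quantum information [1]. A single mode can be addressed by the quantum pulse gate, which is based on sum-frequency generation (SFG) with a shaped pump [2]. Recent experiments use such gates with several outputs [3], in thin-film lithium niobate [4] and for filtering down-converted light [5].

Sukharnikov, Sharapova and Tikhonova [6] described the gate as a beamsplitter between one signal mode and one sum-frequency mode. They found that it can block a Schmidt mode, or swap two modes without loss of squeezing or correlations. Their description neglects time ordering, which is important at the large coupling these operations need. It limits the selectivity of a conventional single crystal to about $0.8$ and distorts the unconverted modes [7, 8].

The established remedy is to share the conversion among many weak passes, in a cascade [9–11] or a cavity [12]. In particular, Reddy, Raymer and McKinstrie [9, 10] introduced stages with reversed walk-off and noted that their modes match those of the preceding stage. Such schemes attenuate the time-ordering corrections by powers of the number of passes $N$ [8]. We know of no faster law in the literature. A power law is restrictive for bright squeezed light, since any admixture of a wrong mode brings in its antisqueezed noise.

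In this paper the pass is kept strong, and its unwanted modes are cancelled one by one by interference. The phases come from quantum signal processing and singular value transformation [13, 14]. Related composite sequences make nonlinear crystals [15] and Householder reflections [16] robust to parameter errors, and a generic polynomial filter has error $e^{-cN}$ [17]. We instead place zeros on the discrete spectrum of the converter, the mechanism also behind the superlinear convergence of conjugate gradients [18]. This gives errors $e^{-cN^2\ln N}$, and we determine the best constant $c$. The estimate covers all modes, converted and transmitted, as the swap of [6] requires.

## 2 Theoretical approach

We consider lossless collinear propagation with a classical undepleted pump. The pump and signal have equal group velocities, and higher-order dispersion is neglected. In the pump frame the signal and sum-frequency envelopes obey

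$$\partial_z a=-g(z)\,p^*(\tau)\,c,\qquad (\partial_z+\beta\partial_\tau)\,c=g(z)\,p(\tau)\,a,\qquad 0<z<L. \tag{2.1}$$

Here $\int|p|^2d\tau=1$, the real function $g$ is the coupling profile, and $\beta\ne0$ is the walk-off. One pass is a unitary map $U$ of the envelopes, and the photon operators transform in the same way. Its strength is $\theta=(\int g^2dz/|\beta|)^{1/2}$.

The ideal gate $T$ of [6] acts on a signal mode $\Phi$ and a sum-frequency mode $\Psi$ as

$$R(\Theta)=\begin{pmatrix}\cos\Theta&-\sin\Theta\\ \sin\Theta&\cos\Theta\end{pmatrix}, \tag{2.2}$$

and leaves all other modes unchanged. We measure the error of a device $W$ by the operator norm $\varepsilon=\|W-T\|$. All our lower bounds on $\varepsilon$ hold even if only signal inputs are tested.

The exact pass is a set of independent beamsplitters [7, 10]. There are orthonormal signal modes $f_n$ and sum-frequency modes $h_n$, and corresponding output modes $f_n'$, $h_n'$, such that

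$$Uf_n=\cos\alpha_n\,f_n'+\sin\alpha_n\,h_n',\qquad Uh_n=-\sin\alpha_n\,f_n'+\cos\alpha_n\,h_n'. \tag{2.3}$$

On the remaining modes the two bands do not mix. We call $f_n,h_n$ conversion modes, to distinguish them from the Schmidt modes of the seed. Appendix A shows that the efficiencies $\eta_n=\sin^2\alpha_n$, in decreasing order, satisfy $\eta_0<1$ and $\sum\eta_n\le\theta^2$.

Unless stated otherwise we take the long-crystal limit used in [6], in which the pump is much shorter than the walk-off time. The term $\partial_zc$ is then negligible inside the pump. For $\beta>0$ put

$$x=\int_{-\infty}^\tau|p|^2d\tau',\quad y=\|g\|^{-2}\!\int_0^z g^2dz',\quad a=p^*A,\quad c=\frac{g\,C}{\sqrt\beta\,\|g\|}.$$

Equations (2.1) become

$$\partial_yA=-\theta C,\qquad\partial_xC=\theta A,\qquad 0<x,y<1. \tag{2.4}$$

The spectrum now depends on $\theta$ only. Appendix A gives $\eta_0>\eta_1>\dots>0$ and

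$$\frac{\sqrt{\eta_n}}{d_n}\to1,\qquad d_n=\frac{(n!)^2\,\theta^{2n+1}}{(2n)!\,(2n+1)!}, \tag{2.5}$$

both as $n\to\infty$ at fixed $\theta$ and as $\theta\to0$ at fixed $n$. Thus at fixed $\theta$

$$\ln\eta_n=-4n\ln n+O(n),\qquad \eta_{n+1}/\eta_n\to0. \tag{2.6}$$

The leading mode is $f_0=p^*\psi_0(1-x)$, with the normalized positive function $\psi_0$ of Appendix A. It can be made equal to any prescribed $\Phi$, as in the mode matching of Raman memories [19], by the pump

$$p(\tau)=\frac{\Phi^*(\tau)}{\psi_0(1-x(\tau))},\qquad\int_0^{x(\tau)}\psi_0(1-x')^2dx'=\int_{-\infty}^\tau|\Phi|^2d\tau'. \tag{2.7}$$

For the cascades below we take $\Phi=f_0$ and $\Psi=h_0$.

Now replace $\beta$ by $-\beta$ and $g(z)$ by $-g(L-z)$, keeping the pump shape. This reverses the sign and the order of the generators in (2.1), so the new pass is exactly $U^\dagger$ at any crystal length. It is the reversed collision of [9]. Let $Z(\varphi)$ multiply the whole sum-frequency band by $e^{i\varphi}$. An *alternating cascade* with an even number $N$ of passes is

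$$W=Z(\varphi_N)\,U^\dagger Z(\varphi_{N-1})\,U\cdots Z(\varphi_2)\,U^\dagger Z(\varphi_1)\,U\,Z(\varphi_0). \tag{2.8}$$

By (2.3) it preserves each plane $(f_n,h_n)$. It acts there as $w(\alpha_n)$, where $w(\alpha)$ is (2.8) with $U$ replaced by $R(\alpha)$. On the remaining modes it acts as $w(0)$. With $\eta=\sin^2\alpha$,

$$w_{11}=P(\eta),\qquad w_{21}=\sin\alpha\cos\alpha\;q(\eta),\qquad\deg P\le \tfrac N2,\quad\deg q\le \tfrac N2-1. \tag{2.9}$$

The cascade therefore converts $f_n$ with efficiency $F(\eta_n)$, where

$$F(\eta)=\eta(1-\eta)|q(\eta)|^2. \tag{2.10}$$

Conversely, every polynomial of this form with $F\le1$ on $[0,1]$ is produced by some choice of phases (Appendix C).

## 3 Results

### 3.1 Passes without reversal

Consider first one crystal with arbitrary length, profile and pump. For $\beta>0$ the converted light only moves to later times. A signal entering after a time $\tau_*$ therefore gives no signal output before $\tau_*$.

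Let $\tau_*$ divide $\int|\Phi|^2d\tau$ into halves, and take the normalized late half of $\Phi$ as the input. The ideal gate gives an early signal output of norm $(1-\cos\Theta)/2$, while the crystal gives none. The case $\beta<0$ is the mirror image. Hence

$$\varepsilon\ge\sin^2(\Theta/2). \tag{3.1}$$

The swap corresponds to $\Theta=\pi$ and has error at least $1$ in any single crystal described by (2.1).

Next take $N$ long crystals with the same sign of walk-off and a common pump shape. Allow arbitrary strengths and profiles, and arbitrary unitary operations on the sum-frequency band between passes. Appendix B proves that

$$\varepsilon\ge\frac{\sin^2(\Theta/2)}{8\pi N}. \tag{3.2}$$

The obstruction lies in the phases acquired by the transmitted modes, so it is present however high the conversion selectivity may be.

Reversal by itself improves only the power. The usual uniform cascade has $w(\alpha)=R(N\alpha)$, with the pump weakened so that $N\alpha_0=\Theta$. Since $d_1=\theta^3/12$, to leading order in $1/N$ its crosstalk at $\Theta=\pi/2$ and its error at $\Theta=\pi$ are

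$$\delta\simeq\frac{\pi^6}{9216\,N^4},\qquad\varepsilon\simeq\frac{\pi^3}{12\,N^2}. \tag{3.3}$$

Here the crosstalk $\delta$ is the sum of the efficiencies of all modes except the best converted one. At full conversion the selectivity of [7] is $1/(1+\delta)$.

### 3.2 Single-mode matching

Fix any strength $\theta>0$ and any required efficiency $E\in(0,1]$. Blocking and selection of a Schmidt mode correspond to $E=1$. Let $\delta_N$ be the least crosstalk among alternating cascades whose largest efficiency equals $E$. Then

$$\boxed{\;\delta_N=\exp\!\big[-(\eta_0+o(1))\,N^2\ln N\big].\;} \tag{3.4}$$

The upper bound is proved in Appendix C by a cascade that converts $\Phi$ with efficiency exactly $E$. The lower bound is proved in Appendix D.

The exponent has a simple origin. The polynomial (2.10) is given double zeros at $\eta_1,\dots,\eta_k$, so these modes are not converted at all. Every later mode is suppressed by $(\eta_1\cdots\eta_k)^2=e^{-(4+o(1))k^2\ln k}$. The zeros accumulate at the origin. A bounded polynomial of degree $N$ that remains large at $\eta_0$ can have about $\sqrt{\eta_0}\,N$ such zeros and no more. Thus $k\simeq\sqrt{\eta_0}\,N/2$.

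The gain appears already with four passes. Put $v=2\eta_0-1$ and $\kappa=1-2\eta_1$, and set the pump energy so that

$$2v^2+\kappa v=1,\qquad v>0. \tag{3.5}$$

There is a solution with $\theta^2<3/2$, and its $\eta_0$ is slightly above $3/4$. Take

$$V=U^\dagger Z(\varphi)\,U\,Z(\varphi')\,U^\dagger Z(\varphi)\,U,\qquad\tan\frac\varphi2=\frac1{\sqrt{\kappa v}},\quad\tan\frac{\varphi'}2=\sqrt{\frac v\kappa}. \tag{3.6}$$

Appendix E shows that this cascade converts $\Phi$ completely, does not convert $f_1$, and has

$$\delta<3.5\cdot10^{-7}. \tag{3.7}$$

For four uniform passes the estimate (3.3) is $4\cdot10^{-4}$.

### 3.3 Two-mode matching

A converter is not yet the ideal gate, because it changes the phases of the transmitted modes. These phases are removed by running the converter backwards. Let $V$ be a converter with polynomial $F$, and form

$$W=Z(\xi-\chi)\,V^\dagger Z(\chi)\,V\,Z(-\xi). \tag{3.8}$$

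This is an alternating cascade of twice the length. Its blocks have unit determinant, and

$$w_{11}=1-F+e^{i\chi}F,\qquad\|w-I\|^2=2-2\,\mathrm{Re}\,w_{11}=4F\sin^2(\chi/2). \tag{3.9}$$

The numbers $1-E+e^{i\chi}E$ fill the closed unit disc. A matrix in $SU(2)$ is fixed by its first entry up to conjugation by $Z(\xi)$. Suitable $E,\chi,\xi$ therefore produce any $SU(2)$ transformation of $(\Phi,\Psi)$ exactly. For the rotation (2.2) one takes $\chi=\pi$ and $E=\sin^2(\Theta/2)$. On all other modes (3.9) gives

$$\varepsilon\le2\sqrt\delta. \tag{3.10}$$

Now let $T\neq I$ be any such gate, and let $\varepsilon_N$ be its least error over all alternating cascades of $N$ passes at fixed $\theta$. Then

$$\boxed{\;\varepsilon_N=\exp\!\big[-(\eta_0/8+o(1))\,N^2\ln N\big].\;} \tag{3.11}$$

The upper bound follows from (3.10) and (3.4) with $2\lfloor N/4\rfloor$ passes in $V$, padding by $U^\dagger U$ if necessary. Appendix D proves the lower bound for all phases in (2.8), not only those of the form (3.8).

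For two Schmidt modes $u_1,u_2$ of the seed, choose $\Phi=(u_1-u_2)/\sqrt2$ and $\Theta=\pi$. On the signal band $T$ is then the reflection $I-2|\Phi\rangle\langle\Phi|$, which exchanges $u_1$ and $u_2$. This is the swap of [6], now with time ordering included. With the converter (3.6) it takes eight passes and has $\varepsilon<1.2\cdot10^{-3}$, compared with about $0.04$ from (3.3).

A unitary on $K$ Schmidt modes is a product of $K$ phase shifts of its eigenmodes. Each of these is a generalized Householder reflection [20], realized by (3.8) with $E=1$. Thus $KN$ passes implement it on the signal inputs with error at most $K\exp[-(\eta_0/8+o(1))N^2\ln N]$.

Super-exponential convergence does not depend on the long-crystal limit. For any finite crystal with $\eta_0>\eta_1$, Appendix C gives

$$\delta_N\le e^{-(\sqrt{\eta_0}-o(1))N\ln N},\qquad\varepsilon_N\le e^{-(\sqrt{\eta_0}/4-o(1))N\ln N}. \tag{3.12}$$

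Here the gate acts on the leading conversion modes of that crystal. We do not claim (2.7) or optimality in this case.

### 3.4 Squeezed vacuum and twin-beam seeding

Let the seed have squeezing parameters $r_n\le r_0$, with vacuum in the sum-frequency band. An input quadrature with mode vector $f$ has standard deviation at most $\|f\|e^{r_0}/\sqrt2$. The output in a normalized mode $u$ is the input in the mode $W^\dagger u$, which differs from $T^\dagger u$ by at most $\varepsilon$. After the swap, the squeezed quadrature of $u_2$ therefore satisfies

$$\sqrt{\mathrm{Var}\,\widehat P_2^{\rm out}}\le\big(e^{-r_1}+\varepsilon\,e^{r_0}\big)/\sqrt2. \tag{3.13}$$

All squeezing is retained to a fixed relative accuracy once $\varepsilon$ is a small multiple of $e^{-2r_0}$. By (3.11) this takes $N=O(\sqrt{r_0/\ln r_0})$ passes. The same error requires of order $e^{r_0}$ uniform passes by (3.3), and at least of order $e^{2r_0}$ passes without reversal by (3.2).

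For twin beams only the signal beam enters the gate. After the swap $\widehat A_2^{\rm out}=t\widehat A_1+s\widehat E$, with $|t|^2+s^2=1$ and $0\le s\le\varepsilon$. The mode $\widehat E$ is thermal and independent of $\widehat A_1$ and of its idler partner $\widehat B_1$. Its mean photon number $n_E$, like $n_1=\sinh^2r_1$, is at most $n_0=\sinh^2r_0$. The two photon numbers have thermal variances and covariance $|t|^2n_1(n_1+1)$. Hence

$$\begin{aligned}\mathrm{Var}\big[\widehat A_2^{{\rm out}\dagger}\widehat A_2^{\rm out}-\widehat B_1^\dagger\widehat B_1\big]&=s^4(n_E-n_1)^2+s^2(2n_1n_E+n_1+n_E)\\&\le3\,\varepsilon^2\,n_0(n_0+1).\end{aligned} \tag{3.14}$$

The transfer of correlations predicted in [6] is thus approached at the rate (3.11).

## 4 Conclusions

Time ordering prevents a single crystal from acting as the ideal sum-frequency gate, and repeated passes in one direction approach it no faster than $1/N$. Alternating passes with suitable phases realize blocking, swapping and general transformations of Schmidt modes with errors $e^{-cN^2\ln N}$. The best constants are $\eta_0$ for the crosstalk and $\eta_0/8$ for the complete gate. They are optimal among cascades (2.8) built from a fixed pass. We make no optimality claim for alternating cascades whose pumps change from pass to pass.

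The scheme needs two media with opposite walk-off. Losses, higher-order dispersion and mismatch between the media are not included. These, together with phase errors, will set the error floor of an experiment. The four-pass converter and the eight-pass swap are therefore the natural cases to test.

# Appendix

## A Spectrum of a single pass

**Any crystal.** Let $\beta>0$, and inject $a=\delta(\tau-\tau_0)$, $c=0$ into (2.1). The delta function propagates unchanged and creates the boundary value $c(z,\tau_0+)=g(z)p(\tau_0)/\beta$. The regular part of the solution is supported in $\tau>\tau_0$ and obeys

$$\partial_z(|a|^2+|c|^2)+\beta\,\partial_\tau|c|^2=0.$$

Its squared output norm is therefore $|p(\tau_0)|^2\theta^2$. Integrating over $\tau_0$, we find that $U-I$ restricted to signal inputs has Hilbert–Schmidt norm $\theta$. In particular $\sum\eta_n\le\theta^2$.

The signal-to-signal block is the identity plus a Hilbert–Schmidt Volterra operator, so it is invertible. Hence no mode of either band is completely converted. The same flux argument applies to (2.4), where by symmetry it also gives $\|(U-I)h\|\le\theta\|h\|$ for sum-frequency inputs $h$.

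**Long crystal.** The Laplace transform of (2.4) in $y$, with $C(0,y)=0$, gives the known solution [7, 19]

$$C(1,y)=\int_0^1\mathcal K(1-x,y)A(x,0)\,dx,\qquad\mathcal K(x,y)=\theta J_0(2\theta\sqrt{xy}). \tag{A.1}$$

This finite Hankel transform was studied by Slepian [21]. We derive the properties we need by his method.

The kernel obeys $-\partial_x(x\partial_x\mathcal K)=\theta^2y\mathcal K$ and $x\partial_x\mathcal K=y\partial_y\mathcal K$. It therefore commutes with

$$\mathcal L=-\partial_x\,x(1-x)\,\partial_x+\theta^2x.$$

Let $\psi_n$ be the real normalized eigenfunctions of $\mathcal L$, regular at both ends, with simple eigenvalues $\chi_0<\chi_1<\cdots$. Write $\mathcal K\psi_n=\kappa_n\psi_n$. The differential equation shows that $\psi_n(0)$ and $\psi_n(1)$ are nonzero, and that $\psi_n'(1)=(\chi_n-\theta^2)\psi_n(1)$. The ground state $\psi_0$ has no zeros and may be taken positive.

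Expand $\psi_n=\sum_ja_j\sqrt{2j+1}\,P_j(2x-1)$ in Legendre polynomials. Then

$$\Big[\chi_n-\frac{\theta^2}2-j(j+1)\Big]a_j=\theta^2(b_{j-1}a_{j-1}+b_ja_{j+1}),\qquad b_j=\frac{j+1}{2\sqrt{(2j+1)(2j+3)}}, \tag{A.2}$$

with $b_{-1}=0$. The recurrence forces $a_0\neq0$. The integral equation at $x=0$ reads

$$\kappa_n\psi_n(0)=\theta a_0, \tag{A.3}$$

so $\kappa_n\ne0$.

Suppose $\rho=\theta^2\ln(n+2)/(n+1)$ is small. By the min–max principle, $|\chi_n-\theta^2/2-n(n+1)|\le\theta^2/2$. Also $|n(n+1)-j(j+1)|\ge n+1$ for $j\ne n$. Iterating (A.2) gives $|a_j|\le(C\rho)^{|j-n|}|a_n|$, and consequently

$$\psi_n(0)=(-1)^n\sqrt{2n+1}\;a_n\,[1+O(\rho)].$$

For $j<n$, induction from $j=0$ shows that $|a_j/a_{j+1}|\le1$ and

$$\frac{a_j}{a_{j+1}}=\frac{\theta^2b_j}{(n-j)(n+j+1)+\epsilon_j},\qquad|\epsilon_j|\le\theta^2.$$

We multiply these ratios, using

$$\prod_{j<n}(n-j)(n+j+1)=(2n)!,\qquad\prod_{j<n}b_j=\frac{(n!)^2}{(2n)!\sqrt{2n+1}},$$

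$$\sum_{j<n}\frac1{(n-j)(n+j+1)}=\frac1{2n+1}\sum_{i=1}^{2n}\frac1i.$$

Equation (A.3) then yields $\kappa_n=(-1)^nd_n[1+O(\rho)]$.

It remains to order the eigenvalues. The first kernel identity gives $-\kappa_n(x\psi_n')'=\theta^2\mathcal K(x\psi_n)$. Multiply it by $\psi_m/\kappa_n$, integrate, and subtract the same relation with $m$ and $n$ exchanged:

$$\theta^2\Big(\frac{\kappa_m}{\kappa_n}-\frac{\kappa_n}{\kappa_m}\Big)\int_0^1x\,\psi_m\psi_n\,dx=(\chi_m-\chi_n)\,\psi_m(1)\psi_n(1).$$

The right side is nonzero for $m\ne n$, so $|\kappa_m|\ne|\kappa_n|$ at every $\theta>0$. By continuity the order found at small $\theta$ persists. Thus $\eta_n=\kappa_n^2$ decreases strictly and (2.5) holds.

## B Cascades without reversal

Let the passes $U_j$ have strengths $\theta_j$, and put $S=\sum\theta_j^2$. We may assume $S>0$. The coordinate $x$ is common to all passes. Choose the signal mode $e=e^{ikx}$ with $k=2\pi\lceil S\rceil$, and let $\phi_j=\theta_j^2/k$.

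Equations (2.4) have the solution $A=e^{ikx+i\phi_jy}$, $C=\theta_jA/(ik)$. Since $e^{ik}=1$, it says that $U_j(e+h)=e^{i\phi_j}e+h$, where $h$ is a sum-frequency mode of norm $\theta_j/k$. By Appendix A,

$$U_je=e^{i\phi_j}e+r_j,\qquad r_j=(I-U_j)h,\qquad\|r_j\|\le\phi_j.$$

We have $U_j^\dagger e=e^{-i\phi_j}(e-U_j^\dagger r_j)$ and $\langle e,h\rangle=0$. Hence

$$|\langle e,r_j\rangle|=|\langle U_j^\dagger e,h\rangle|\le\theta_j^3/k^2.$$

Let $W_j$ be the product of all operations after pass $j$. The operations between passes leave $e$ unchanged. Therefore $W_je$, and likewise $W_j^\dagger e$, equals a phase times $e$ up to a vector of norm at most $\sum_{i>j}\phi_i$. Telescoping gives

$$We=e^{iS/k}e+\sum_je^{i\sum_{i<j}\phi_i}\,W_jr_j.$$

It follows that

$$\big|\langle e,We\rangle-e^{iS/k}\big|\le\sum_j\Big(\frac{\theta_j^3}{k^2}+\phi_j\sum_{i>j}\phi_i\Big)\le\frac{S^{3/2}}{k^2}+\frac{S^2}{2k^2}.$$

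Both $S/k$ and $\sqrt S/k$ are at most $1/(2\pi)$, so $\mathrm{Im}\langle e,We\rangle\ge S/(2k)$. The number $\langle e,Te\rangle$ is real. Thus

$$\varepsilon\ge\frac S{4\pi(S+1)}. \tag{B.1}$$

On the other hand, $\|(W-I)\Phi\|\le\sum\theta_j\le\sqrt{NS}$, while $\|(T-I)\Phi\|=2|\sin(\Theta/2)|$. So either $\varepsilon\ge|\sin(\Theta/2)|$, or $S\ge\sin^2(\Theta/2)/N$. In both cases (3.2) follows, in the second by (B.1).

## C Construction of the cascade

**Admissible polynomials.** We use Theorem 3 of [14]. It states that the products $e^{i\phi_0\sigma_z}\prod_{j=1}^N(e^{i\alpha\sigma_x}e^{i\phi_j\sigma_z})$ are exactly the $SU(2)$ matrices with first row $(\mathcal P(\cos\alpha),\,i\sin\alpha\,\mathcal Q(\cos\alpha))$, where:

- $\mathcal P$ and $\mathcal Q$ are complex polynomials of degrees at most $N$ and $N-1$;
- they have the parities of $N$ and $N-1$, respectively;
- $|\mathcal P(t)|^2+(1-t^2)|\mathcal Q(t)|^2=1$ on $[-1,1]$.

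Conjugation by $Z(\pm\pi/2)$ turns $R(\pm\alpha)$ into $e^{i\alpha\sigma_x}$. Up to a constant phase these products are therefore our blocks $w(\alpha)$, which proves (2.9).

Conversely, let (2.10) satisfy $F\le1$ on $[0,1]$. Since $F\le0$ outside this interval, $1-F\ge0$ on the whole real line. Hence $1-F=|P|^2$ with $\deg P\le N/2$, and the theorem supplies the phases.

**A peaked polynomial.** A polynomial is incomplete of type $\gamma$ if its order of vanishing at $0$ is at least $\gamma$ times its degree. Every continuous function on $[0,1]$ that vanishes on $[0,\gamma^2]$ is a uniform limit of such polynomials [22].

Fix $\gamma<\gamma_1<\sqrt{\eta_0}$. Approximate a bump supported in $(\gamma_1^2,\eta_0)$ closely enough by a real polynomial $s_1$ of type $\gamma_1$. Then $|s_1|$ takes its maximum over $[0,1]$ at a point $\eta_*\in(0,\eta_0)$. The polynomial $s_2(\eta)=s_1(\eta\eta_*/\eta_0)/s_1(\eta_*)$ has the same type. It satisfies $|s_2|\le1$ on $[0,1]$ and $s_2(\eta_0)=1$.

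Multiply a sufficiently high power of $s_2$ by $1-(\eta-\eta_0)^2$. The result is a fixed polynomial $s=\eta^l\tilde s$ of degree $m$ with

$$l/m>\gamma,\qquad s(\eta_0)=1,\qquad|s(\eta)|\le e^{-(\eta-\eta_0)^2}\ \text{ on }[0,1].$$

**The converter.** For a large integer $M$ put $k=lM$ and

$$q(\eta)=\tilde s(\eta)^M\,[1+t(\eta-\eta_0)]\prod_{j=1}^k(\eta-\eta_j). \tag{C.1}$$

Its degree is at most $mM+1$, so $N\ge2mM+4$ passes suffice. With the largest allowed $M$, we have $k\ge\gamma N/2$ for large $N$. Write

$$\eta(1-\eta)q^2=s^{2M}H,\qquad H=\eta(1-\eta)[1+t(\eta-\eta_0)]^2\prod_{j=1}^k(1-\eta_j/\eta)^2.$$

Choose the real number $t$ so that $H'(\eta_0)=0$. Since $\sum\eta_j<\infty$ and $\eta_j\le\eta_1<\eta_0<1$, both $t$ and $1/H(\eta_0)$ are bounded independently of $M$. Below, $C$ denotes constants independent of $M$.

Let $B=\max_{[0,1]}|\tilde s|$, and fix $\rho\in(0,\eta_0)$ with $B\rho^l<1$. The products in $H$ converge uniformly on a complex neighbourhood of $[\rho,1]$, so $H''$ is bounded on this interval uniformly in $M$. There, for large $M$,

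$$s^{2M}H\le H(\eta_0)\,e^{-2M(\eta-\eta_0)^2}\,[1+C(\eta-\eta_0)^2]\le H(\eta_0).$$

On $[0,\rho]$ we use $|\eta-\eta_j|\le\max(\rho,\eta_j)$. Only finitely many $\eta_j$ exceed $\rho$, so $\eta(1-\eta)q^2\le C(B\rho^l)^{2M}\to0$.

Thus $F=E\,\eta(1-\eta)q^2/H(\eta_0)$ is admissible for large $M$. It attains its maximum $E$ at $\eta_0$ and vanishes at $\eta_1,\dots,\eta_k$. For $n>k$ and $1\le j\le k$ we have $|\eta_n-\eta_j|\le\eta_j$. Therefore

$$\delta\le C^k(\eta_1\cdots\eta_k)^2. \tag{C.2}$$

In the long-crystal limit, (2.6) turns this into $\ln\delta\le-4k^2\ln k+O(k^2)$. Letting $\gamma\uparrow\sqrt{\eta_0}$ gives the upper bound in (3.4).

The derivation of (C.2) holds for a finite crystal as well. There the inequality of arithmetic and geometric means gives $\eta_1\cdots\eta_k\le(\theta^2/k)^k$. Together with (3.10) this proves (3.12).

## D Optimality of the exponents

Fix $\theta$, $E>0$ and $\gamma\in(\sqrt{\eta_0},1)$. We show that for large even $d$ no real polynomial $F$ of degree at most $d$ satisfies, for some $m$,

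$$0\le F\le1\text{ on }[0,1],\qquad F(\eta_m)\ge E,\qquad F(\eta_n)\le e^{-\gamma^2d^2\ln d}\ \text{ for all } n\ne m. \tag{D.1}$$

We use Lorentz's theorem [23]. If polynomials of degree at most $d\to\infty$ are uniformly bounded on $[0,1]$ and vanish at $0$ to order at least $\gamma'd$, then they tend to zero uniformly on compact subsets of $[0,\gamma'^2)$.

Suppose (D.1) holds for arbitrarily large $d$. By the Markov–Lukács theorem [24],

$$F=A^2+\eta(1-\eta)B^2,$$

with real polynomials of degrees at most $d/2$ and $d/2-1$. Let $\|\cdot\|_1$ be the sum of the moduli of the coefficients. Since $|A|,|B|\le3$ on $[1/4,3/4]$, Chebyshev's growth bound gives $\|A\|_1,\|B\|_1\le e^{Cd}$.

Choose $\gamma'\in(\sqrt{\eta_0},\gamma)$, $k=\lceil\gamma'd/2\rceil$ and $J=\lceil d/\sqrt{\ln d}\rceil$. Take $k$ nodes $v_1>\dots>v_k$ among $\eta_J,\dots,\eta_{J+k}$, avoiding $\eta_m$. For large $d$, (2.6) gives

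$$v_{j+1}\le\frac{v_j}2,\qquad v_1\le e^{-3d\sqrt{\ln d}},\qquad v_1\cdots v_k=e^{-(\gamma'^2/2+o(1))d^2\ln d}.$$

Also $\ln(1/v_k)=O(d\ln d)$. At these nodes both $|A|$ and $|B|$ are therefore at most $\mu=e^{-(\gamma^2/2-o(1))d^2\ln d}$.

Divide $A$ by $\omega=\prod_j(\eta-v_j)$, so that $A=\omega A_1+A_2$ with $\deg A_2<k$. The remainder $A_2$ interpolates $A$ at the nodes. The Lagrange denominators are at least $2^{-k}v_1\cdots v_k$ in modulus, and the numerators have norm at most $2^k$. Hence

$$\|A_2\|_1\le\frac{k\,4^k\mu}{v_1\cdots v_k}=e^{-((\gamma^2-\gamma'^2)/2-o(1))d^2\ln d}.$$

Taking the quotient by $\eta-v$ with $0\le v\le1/2$ at most doubles the norm, so $\|A_1\|_1\le2^k\|A\|_1$. Moreover $\|\omega-\eta^k\|_1=\prod_j(1+v_j)-1\le4v_1$. Consequently, for large $d$,

$$\|A-\eta^kA_1\|_1\le e^{-2d\sqrt{\ln d}}.$$

The same holds for $B$ and its quotient $B_1$. Thus $F$ differs by $o(1)$, uniformly on $[0,1]$, from $\eta^{2k}[A_1^2+\eta(1-\eta)B_1^2]$. This polynomial has degree at most $d$ and a zero of order $2k\ge\gamma'd$. By Lorentz's theorem $F\to0$ uniformly on $[0,\eta_0]$, which contradicts $F(\eta_m)\ge E$.

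**Converter.** Apply the statement to (2.10) with $d=N$, and let $\gamma\downarrow\sqrt{\eta_0}$. This is the lower bound in (3.4).

**Complete gate.** Put $F=(1-\mathrm{Re}\,w_{11})/2$. By (2.9) it has degree at most $N/2$, and it lies in $[0,1]$ on $[0,1]$. The vectors $(W-I)f_n$ are mutually orthogonal, with norms $2\sqrt{F(\eta_n)}$. On the remaining signal modes $W-I$ multiplies norms by $2\sqrt{F(0)}$.

Let $\sigma=\|(T-I)\Phi\|>0$. We may assume $\varepsilon<\sigma/2$. If two of the norms $2\sqrt{F(\eta_n)}$ exceeded $\varepsilon$, some combination of the two modes orthogonal to $\Phi$ would have error greater than $\varepsilon$. So at most one does, and by continuity $F(0)\le\varepsilon^2/4$.

Since $\|(W-I)\Phi\|>\sigma/2$, exactly one index $m$ has $F(\eta_m)>\sigma^2/16$, and all others have $F(\eta_n)\le\varepsilon^2/4$. Apply the statement with $d=2\lceil N/4\rceil$. It gives

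$$\varepsilon^2/4\ge e^{-(\gamma^2/4+o(1))N^2\ln N}$$

for every $\gamma>\sqrt{\eta_0}$, which is the lower bound in (3.11).

## E Four-pass converter

**Phases.** In one block, $U^\dagger Z(\varphi)U=I+(e^{i\varphi}-1)\,\mathbf m\mathbf m^T$ with $\mathbf m=(\sin\alpha,\cos\alpha)^T$. Multiplying out (3.6) gives

$$|w_{21}|=4\sin\alpha\cos\alpha\,\sin\frac\varphi2\,\Big|\cos\frac{\varphi+\varphi'}2+2\eta\sin\frac\varphi2\sin\frac{\varphi'}2\Big|.$$

Since $\tan(\varphi/2)\tan(\varphi'/2)=1/\kappa$, we obtain

$$F=\Lambda\,f,\qquad f(\eta)=\eta(1-\eta)(\eta-\eta_1)^2,\qquad\Lambda=\frac{64\,v}{(1+\kappa v)^2(v+\kappa)}.$$

Condition (3.5) implies $1-v^2=v(v+\kappa)$ and $1+\kappa v=2v(v+\kappa)$. Since $f(\eta_0)=(1-v^2)(v+\kappa)^2/16$, it follows that $F(\eta_0)=1$. In particular $\eta_0$ maximizes $f$ on $[0,1]$.

**Bounds on the spectrum.** Two known formulas are used. First, $\mathcal K^2$ is the Bessel kernel of index zero on an interval of length $4\theta^2$. Its Fredholm determinant is [25]

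$$\prod_n(1-\eta_n)=e^{-\theta^2}. \tag{E.1}$$

Second, let $\Delta$ be the Vandermonde determinant. The ratio $\det[J_0(a_ib_j)]/[\Delta(a^2)\Delta(b^2)]$ of order $m$ is a constant times the Haar average of $\exp[i\,\mathrm{Re\,Tr}(U_1aU_2b)]$ over two unitary groups, with diagonal matrices $a,b$ [26]. For real arguments its modulus is therefore largest at the origin. The Taylor series of $J_0$ then gives

$$|\det[\mathcal K(x_i,y_j)]|\le|\Delta(x)\Delta(y)|\prod_{n<m}\frac{\theta^{2n+1}}{(n!)^2}.$$

The $m$-th elementary symmetric function of the $\eta_n$ is $e_m=(m!)^{-2}\iint\det[\mathcal K(x_i,y_j)]^2\,dx\,dy$. The norms of the monic Legendre polynomials give

$$\frac1{m!}\int_{[0,1]^m}\Delta^2\,dx=\prod_{n<m}\frac{(n!)^4}{(2n)!\,(2n+1)!}.$$

Hence $e_m\le\prod_{n<m}d_n^2$, and in particular

$$e_2\le\frac{\theta^8}{144},\qquad e_3\le\frac{\theta^{18}}{144\cdot720^2}. \tag{E.2}$$

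**Working point.** Let $\Sigma=\sum_{n\ge1}\eta_n$ and take $\theta^2=3/2$, so that $e_2<0.0352$. The following estimates hold in turn.

1. Equation (E.1) gives $e_1\ge1-e^{-3/2}>0.7768$.
2. The inequality $2e_2\ge e_1\Sigma$ gives $\Sigma<0.091$.
3. The inequality $(1-\eta_0)(1-\Sigma)\le e^{-3/2}$ gives $\eta_0>0.754$.
4. Then $\Sigma\le e_2/\eta_0<0.047$, and repeating step 3 gives $\eta_0>0.765$.

Thus $v>0.53$, $\kappa>0.906$ and $2v^2+\kappa v>1$. Now lower $\theta$ until $v$ first vanishes, which must happen because $\eta_0\le\theta^2$. By continuity, (3.5) is met on the way.

At that point $\kappa<1$ forces $v>1/2$, so $\eta_0>3/4$ and $\eta_1\le e_2/\eta_0<0.047$. Consequently $f(\eta_0)\ge f(3/4)>0.0926$, and by (E.2)

$$\delta\le\frac{\eta_1^2\sum_{n\ge2}\eta_n}{f(\eta_0)}\le\frac{e_2e_3}{\eta_0^2f(\eta_0)}<\frac{(3/2)^{13}}{144^2\cdot720^2\cdot(3/4)^2\cdot0.0926}<3.5\cdot10^{-7}.$$
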